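\documentclass{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Settling the Doubling Conjecture and Beating the Random Bound\\ for Identification in Hamming Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M_r(n)$ be the minimum size of an $r$-identifying code in the binary hypercube $K_2^n$. The conjecture $M_1(n+1)\le 2M_1(n)$ goes back to the first papers on identification, by Karpovsky, Chakrabarty and Levitin in 1998 and by Blass, Honkala and Litsyn in 2001. In 2009, Exoo \emph{et al.} proved the inequality with the factor $2+1/(n+1)$. In this article, we prove the conjecture for every $n\ge2$. Combined with suitable Latin squares, the same method gives $\gamma^{ID}(K_q^{n+1})\le q\,\gamma^{ID}(K_q^n)$ for every $q\ne4$. We also ask how small an identifying code in $K_2^n$ can be if the radius may be chosen freely. More than $n$ codewords are always needed, and the best known upper bound has been $O(n^{3/2})$, obtained in 2008 by choosing the codewords uniformly at random. We show that $3/2$ is not the right exponent by proving $M_{\lfloor n/2\rfloor}(n)\le n^{7/6+o(1)}$. Nearby words are separated by an intermediate value argument carried out on many scales, and distant words by codewords taken from subspaces of low dimension.
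\end{abstract}

\section{Introduction}

Suppose that one node of a network is faulty and that some of the nodes carry detectors. A detector tells only whether the fault lies within a given distance from it. How many detectors are needed to find the faulty node? Karpovsky, Chakrabarty and Levitin \cite{kcl} introduced identifying codes as a model for this question, with the hypercube as one of their main examples. A recent survey is \cite{HJL}.

Let $G=(V,E)$ be a finite simple graph with distance $d$. A \emph{code} is a nonempty set $C\subseteq V$, and its elements are \emph{codewords}. For a vertex $v$ and a radius $r\ge0$, the \emph{$I$-set} of $v$ is
$$I_r(C;v)=\{c\in C\mid d(c,v)\le r\}.$$
The radius is left out of the notation and terminology when $r=1$.

\begin{definition}
A code $C$ is \emph{$r$-identifying} in $G$ if the sets $I_r(C;v)$, $v\in V$, are nonempty and pairwise different. The minimum size of a $1$-identifying code in $G$ is denoted by $\gamma^{ID}(G)$.
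\end{definition}

In the Cartesian product $G\square H$, two pairs are adjacent if they agree in one component and are adjacent in the other. The \emph{Hamming graph} $K_q^n$ is the product of $n$ complete graphs of order $q$. Its vertices are called \emph{words}. We write $M_r(n)$ for the minimum size of an $r$-identifying code in $K_2^n$, where $n\ge r+1$.

The inequality $M_{r+t}(n+m)\le M_r(n)M_t(m)$ was conjectured in \cite{BHL,kcl}. Since $M_0(1)=2$, its first nontrivial case is the following, which we call the doubling conjecture. It is listed as open in \cite[Section 3.4]{HJL}.

\begin{conjecture}[\cite{BHL,kcl}]\label{Conj}
For all $n\ge2$, we have $M_1(n+1)\le 2M_1(n)$.
\end{conjecture}

The next example shows how the two most natural constructions can fail.

\begin{example}\label{Ex}
The code $C=\{000,011,101,110\}$ is identifying in $K_2^3$. If a copy of $C$ is placed in both halves of $K_2^4$, then $0000$ and $0001$ have the same $I$-set $\{0000,0001\}$. The code $D=\{000,010,100,110\}$ is also identifying in $K_2^3$. If $D$ is placed in one half and its translate $D+001$ in the other, then $0001$ and $0010$ have the same $I$-set $\{0000,0011\}$.
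\end{example}

Blass, Honkala and Litsyn \cite{BHL} showed that two equal copies work precisely when every codeword is adjacent to another codeword, and that $M_1(n+2)\le4M_1(n)$. Exoo, Junnila, Laihonen and Ranto \cite{EJLR} proved
$$M_1(n+1)\le\left(2+\frac1{n+1}\right)M_1(n).$$
Recent results on covering codes (see \cite{Liu}), together with the bounds in \cite{kcl}, determine $M_1(n)$ asymptotically, but this again yields only the factor $2+o(1)$. The case $r=t=1$ of the general inequality was proved in \cite{ELR1}. For larger alphabets, Goddard and Wash \cite{GW} showed that $\gamma^{ID}(K_q^n)\le q^{n-1}$ for $n\ge3$, and Junnila, Laihonen and Lehtil\"a \cite{JLL} used Latin squares to show that $\gamma^{ID}(K_q^3)<q^2$ for $q\ge8$.

Another basic question is how few codewords can identify the hypercube at all. Counting the $I$-sets gives $M_r(n)>n$ for every $r$, and polynomial size is possible only for $r$ close to $n/2$. Honkala and Lobstein \cite{HL} showed that $M_{\lfloor n/2\rfloor}(n)=O(n^2)$. By choosing the codewords at random, Exoo, Laihonen and Ranto \cite{ELR2} obtained codes of size $O(n^{3/2})$ for radii close to $n/2$, and Janson and Laihonen \cite{JL} extended this bound to the identification of sets of words. To our knowledge, no smaller exponent has been obtained for any radius.

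In Section~\ref{SecDoubling}, we prove Conjecture~\ref{Conj} and its analogue in $K_q^n$ for all $q\ne4$. In Sections~\ref{SecNear} and~\ref{SecFar}, which are independent of Section~\ref{SecDoubling}, we prove that
$$M_{\lfloor n/2\rfloor}(n)\le n^{7/6}\,2^{O(\sqrt{\log n})}.$$
In other words, every binary vector of length $n$ can be recovered from the answers to $n^{7/6+o(1)}$ majority questions that are fixed in advance. Section~\ref{SecNear} deals with pairs of words at distance up to about $n^{1/3}$, and Section~\ref{SecFar} with the remaining pairs.

\section{From identification in $K_q^n$ to identification in $K_q^{n+1}$}\label{SecDoubling}

As in the direct sum construction of \cite{BHL}, we place a copy of a given code in each \emph{layer} $V\times\{a\}$ of $G\square K_q$. However, the copies are first moved relative to each other by automorphisms of the following kind.

\begin{definition}
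An automorphism $\rho$ of $G$ is a \emph{twist} if, for every vertex $v$, the vertex $\rho(v)$ is adjacent to $v$ and $\rho^2(v)\ne v$.
\end{definition}

The inverse of a twist is a twist. In Example~\ref{Ex}, the identity violates the first requirement and the translation violates the second. The next lemma shows that the two requirements together are sufficient.

\begin{lemma}\label{LemTwist}
Let $C$ be an identifying code in $G$. Let $\sigma_1,\dots,\sigma_q$ be automorphisms of $G$ such that $\sigma_b\sigma_a^{-1}$ is a twist whenever $a\ne b$. Then
$$C'=\{(x,a)\mid 1\le a\le q,\ \sigma_a(x)\in C\}$$
is an identifying code of size $q|C|$ in $G\square K_q$.
\end{lemma}
\begin{proof}
The layer $V\times\{a\}$ carries the identifying code $C_a=\sigma_a^{-1}(C)$. Hence every vertex has a codeword of its own layer in its $I$-set, and distinct vertices of one layer have distinct $I$-sets.

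Suppose that $(x,a)$ and $(y,b)$ have the same $I$-set, where $a\ne b$ and possibly $x=y$. The only vertex of $V\times\{a\}$ within distance one from $(y,b)$ is $(y,a)$. Therefore $I(C_a;x)=\{y\}$, and symmetrically $I(C_b;y)=\{x\}$. With $u=\sigma_a(x)$, $c=\sigma_a(y)$ and $\rho=\sigma_b\sigma_a^{-1}$, these equations become
$$I(C;u)=\{c\}\qquad\text{and}\qquad I(C;\rho(c))=\{\rho(u)\}.$$
By the second equation, $\rho(u)$ is a codeword of $C$. It is adjacent to $u$, so the first equation gives $\rho(u)=c$. Thus $I(C;\rho(c))=\{c\}=I(C;u)$. Since $C$ is identifying, we get $u=\rho(c)=\rho^2(u)$, a contradiction.
\end{proof}

Conjecture~\ref{Conj} now follows by turning a square through a right angle.

\begin{theorem}\label{ThmDoubling}
For all $n\ge2$, we have
$$M_1(n+1)\le2M_1(n).$$
\end{theorem}
\begin{proof}
Define $\rho(x_1,x_2,x_3,\dots,x_n)=(x_2,1-x_1,x_3,\dots,x_n)$ on $\{0,1\}^n$. This automorphism acts on the first two coordinates as $00\mapsto01\mapsto11\mapsto10\mapsto00$, so it is a twist. Apply Lemma~\ref{LemTwist} with $\sigma_1$ the identity and $\sigma_2=\rho$.
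\end{proof}

For larger alphabets, the twists come from Latin squares. An \emph{intercalate} of a Latin square is a $2\times2$ subarray containing only two symbols. For odd $q$, the addition table of $\mathbb{Z}_q$ has no intercalates. In general, the following is known.

\begin{theorem}[\cite{Den,KLR,KT,McL}]\label{ThmLatin}
For every $q\notin\{2,4\}$, there is a $q\times q$ Latin square without intercalates.
\end{theorem}

\begin{theorem}\label{ThmQary}
Let $q\ge2$, $q\ne4$ and $n\ge2$. Then
$$\gamma^{ID}(K_q^{n+1})\le q\,\gamma^{ID}(K_q^n).$$
\end{theorem}
\begin{proof}
By Theorem~\ref{ThmDoubling}, we may assume that $q\ne2$. Let $L$ be a Latin square given by Theorem~\ref{ThmLatin}, and put $\sigma_a(x_1,\dots,x_n)=(L(a,x_1),x_2,\dots,x_n)$. For $a\ne b$, the automorphism $\sigma_b\sigma_a^{-1}$ acts only on the first coordinate, by the permutation $L(a,j)\mapsto L(b,j)$. This permutation has no fixed point, since no column repeats a symbol. A cycle of length two would give an intercalate in the rows $a$ and $b$. Hence $\sigma_b\sigma_a^{-1}$ is a twist, and Lemma~\ref{LemTwist} applies.
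\end{proof}

Thus, for $q\ne4$, the optimal density $\gamma^{ID}(K_q^n)/q^n$ never increases with the dimension.

\section{Separating nearby words in $K_2^n$}\label{SecNear}

From now on, $r=\lfloor n/2\rfloor$ and $n$ is sufficiently large. All constants implied by $O(\cdot)$ and $\Omega(\cdot)$ are absolute, and $\log$ is to base two. We write words as vectors in $\{-1,1\}^n$. Then $d(c,x)\le r$ if and only if $\langle c,x\rangle\ge0$.

For a pair of distinct words $x$ and $y$, put $u=(x+y)/2$ and $z=(x-y)/2$. We call $z$ the \emph{difference} of the pair and denote its support by $S$. The \emph{weight} of $z$ is $w=|S|=d(x,y)$. The vector $u$ is zero on $S$ and $\pm1$ elsewhere. For a word $c$, let
$$U(c)=\langle c,u\rangle\qquad\text{and}\qquad Z(c)=\langle c,z\rangle .$$
Note that $Z(c)\equiv w$ and $U(c)\equiv n-w\pmod 2$ for every $c$.

\begin{definition}
A word $c$ \emph{splits} the pair $x,y$ if $Z(c)\ne0$ and $|U(c)|\le|Z(c)|$.
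\end{definition}

\begin{lemma}\label{LemSplit}
If every pair of distinct words is split by some word of $C$, then $C\cup(-C)$ is $r$-identifying.
\end{lemma}
\begin{proof}
Every word is within distance $r$ from $c$ or $-c$, so the $I$-sets are nonempty. If $c$ splits $x,y$, then the numbers $\langle c,x\rangle=U(c)+Z(c)$ and $\langle c,y\rangle=U(c)-Z(c)$ are different and their product is at most zero. Replacing $c$ by $-c$ if necessary, we may assume that one of them is negative. The other is then nonnegative, so $c$ lies in exactly one of the two $I$-sets.
\end{proof}

A random word splits a given pair at bounded distance with probability of order $n^{-1/2}$, and there are exponentially many such pairs. This is the origin of the bound $O(n^{3/2})$. We avoid the loss by treating all pairs with the same difference at once.

\begin{definition}
A sequence of words $c_0,\dots,c_t$ is a \emph{$z$-route} if $Z(c_j)\ne0$ for all $j$, and any two consecutive words $c,c'$ differ in at most $\min\{|Z(c)|,|Z(c')|\}$ coordinates outside $S$. The route is \emph{antipodal} if $c_t=-c_0$.
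\end{definition}

\begin{lemma}\label{LemRoute}
Every pair with difference $z$ is split by some word of any antipodal $z$-route.
\end{lemma}
\begin{proof}
Since $U(c_t)=-U(c_0)$, there are consecutive words $c,c'$ with $U(c)U(c')\le0$. Then
$$|U(c)|+|U(c')|=|U(c)-U(c')|\le2\min\{|Z(c)|,|Z(c')|\},$$
so $c$ or $c'$ splits the pair.
\end{proof}

\begin{example}\label{ExOdd}
If $w$ is odd, then $Z$ never vanishes. Hence the $n+1$ words $(-1,\dots,-1,1,\dots,1)$ form an antipodal $z$-route, and they split all pairs at odd distance. The intermediate value argument along this path is due to Knuth \cite{Knuth}; see also \cite{ABCO}. It was used for identification in \cite{JL}.
\end{example}

If $w$ is even, then a route has to jump over the value $Z=0$ by changing two coordinates of $S$ in one step. The next lemma provides such a jump at a low cost, although the two coordinates are not known in advance.

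\begin{lemma}\label{LemJump}
Let $P$ and $Q$ be disjoint sets of coordinates, let $v$ be a word, and let $v'$ be obtained from $v$ by negating the coordinates in $P\cup Q$. There is a set $\Gamma(v,P,Q)$ of $O(1+|P\cup Q|\log n)$ words which contains a $z$-route from $v$ to $v'$ for every $z$ with $|S\cap P|=|S\cap Q|=1$, $Z(v)=2$ and $Z(v')=-2$.
\end{lemma}
\begin{proof}
We may assume that $P$ and $Q$ are nonempty. For a nonempty set $T$, we construct a family $\mathcal A(T)$ of subsets of $T$ which, for every $j\in T$, contains a chain growing from $\{j\}$ to $T$ one element at a time. If $|T|=1$, take $\{T\}$. Otherwise, divide $T$ as evenly as possible into $T_1$ and $T_2$. Take $\mathcal A(T_1)$ and $\mathcal A(T_2)$, together with one such chain from $T_1$ to $T$ and one from $T_2$ to $T$. The two chains add at most $|T|$ sets, so $|\mathcal A(T)|\le|T|(1+\lceil\log|T|\rceil)$ by induction.

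Let $\Gamma(v,P,Q)$ consist of the words obtained from $v$ by negating a set $P\setminus A$ with $A\in\mathcal A(P)$, or a set $P\cup A$ with $A\in\mathcal A(Q)$. Suppose that $S\cap P=\{i\}$ and $S\cap Q=\{j\}$. List first the words of the former kind as $A$ decreases from $P$ to $\{i\}$, and then those of the latter kind as $A$ increases from $\{j\}$ to $Q$. We have $Z=2$ on the first part and $Z=-2$ on the second. A step within a part changes one coordinate, and the step between the parts changes only $i$ and $j$, which belong to $S$.
\end{proof}

Away from the jump, we want $|Z|$ to stay large, so that the route can take long steps.

\begin{lemma}\label{LemBallot}
Let $w$ be even and let $h\ge1$ be an integer. Suppose that $Z(v),Z(v')\ge4h-2$ and that $v$ and $v'$ differ in at most $\ell$ coordinates of $S$. Then, with probability at least $h^2/(\ell+h^2)$, we have $Z\ge2h$ throughout a uniformly random shortest path from $v$ to $v'$.
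\end{lemma}
\begin{proof}
Along the path, the integer $Z/2-h+1$ moves from some $A\ge h$ to some $B\ge h$. It increases by one $p$ times and decreases by one $m\le\ell$ times, in a uniformly random order, and $p+A=m+B$. We need it to stay positive. This is certain if $m<A$. Otherwise, by the reflection principle, it reaches zero with probability
$$\binom{p+m}{p+A}\Big/\binom{p+m}{p}=\prod_{j=0}^{A-1}\frac{m-j}{m+B-j}\le\left(1+\frac Bm\right)^{-A}\le\frac{m}{m+AB}\le\frac{\ell}{\ell+h^2}.$$
The claim follows.
\end{proof}

Let $X_\ell$ denote a sum of $\ell$ independent uniformly random signs. By the local limit theorem of de Moivre and Laplace, for every $A>0$ there is $c_A>0$ such that, for all sufficiently large $\ell$,
\begin{equation}\label{EqLocal}
\Pr(X_\ell=t)\ge c_A/\sqrt\ell\qquad\text{whenever }|t|\le A\sqrt\ell\text{ and }t\equiv\ell\!\!\pmod2 .
\end{equation}

\begin{lemma}\label{LemSigns}
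There is a constant $\eta\in(0,1)$ such that the following hold for all sufficiently large integers $s$ and all integers $1\le h\le s$ and $0\le\ell\le2s^2$.
\begin{itemize}
\item[(i)] We have $\Pr(|X_\ell|\le h)\ge\eta h/s$.
\item[(ii)] If $\ell\ge s^2/16$, then $\Pr(X_\ell\ge5s)\ge\eta$, and $\Pr(|\theta+X_\ell|\le h)\ge\eta h/s$ for every integer $\theta$ with $|\theta|\le s$.
\end{itemize}
\end{lemma}
\begin{proof}
We count only integers with the parity of $\ell$. (i) By Chebyshev's inequality, $\Pr(|X_\ell|\le2s)\ge1/2$. The interval $[-2s,2s]$ contains at most $2s+1$ such integers. At least $h$ of them lie in $[-h,h]$, and these are the most likely ones. (ii) By \eqref{EqLocal}, each such integer in $[-7s,7s]$ has probability $\Omega(1/s)$. At least $s$ of them lie in $[5s,7s]$, and at least $h$ lie in $[-\theta-h,-\theta+h]$.
\end{proof}

We are now ready for the main construction of this section. Its routes approach the value $Z=0$ in stages. Each stage takes shorter steps than the previous one and has to be prepared in more versions, but it works on a much smaller set of coordinates. These effects cancel, so that the same bound on the cost holds for every stage.

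\begin{theorem}\label{ThmNear}
For every integer $k$ with $2\le k\le n$, there is a set of at most $n\sqrt k\,2^{O(\sqrt{\log n})}$ words which splits every pair at an even distance $w$ with $k\le w<2k$.
\end{theorem}
\begin{proof}
Let $\beta=2^{\lceil\sqrt{\log n}\rceil}$, and define the integer $L\ge1$ by $\beta^{2L-2}\le k<\beta^{2L}$. Then $L=O(\sqrt{\log n})$. We construct a random set of words $F$ in four steps.

\begin{description}
\item[Step 1:] Partition the coordinates into sets $P,Q,R_1,\dots,R_L$. Independently, each coordinate goes to $P$ and to $Q$ with probability $1/(4k)$ each, and to $R_i$ with probability $\beta^{2i}/(4k)$ for $1\le i<L$. These probabilities add up to at most $1/2$, and otherwise the coordinate goes to $R_L$. Put $R_0=P\cup Q$. Then $\E|R_i|\le n\beta^{2i}/k$ for $0\le i\le L$.

\item[Step 2:] Choose a uniformly random word $f$. For $1\le i\le L$, choose a list of $\beta$ independent uniformly random sign vectors on $R_i$. Below, $a_i$ denotes an entry of the $i$th list. For $0\le i\le L$ and a choice of $a_{i+1},\dots,a_L$, let $v_i^{\pm}$ be the word that equals $a_j$ on $R_j$ for all $j>i$ and equals $\pm f$ on $R_0\cup\dots\cup R_i$. In particular, $v_L^\pm=\pm f$.

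\item[Step 3:] For every $1\le i\le L$, every choice of $a_i,\dots,a_L$ and both signs, choose $\beta^2$ independent uniformly random shortest paths from $v_i^\pm$ to $v_{i-1}^\pm$. From each path, put the two ends and every $\beta^{i-1}$th word into $F$.

\item[Step 4:] For every choice of $a_1,\dots,a_L$, put the set $\Gamma(v_0^+,P,Q)$ into $F$.
\end{description}

Let us first estimate the size of $F$. The words $v_i^\pm$ and $v_{i-1}^\pm$ differ only on $R_i$. Hence the expected contribution of the index $i$ in Step 3 is at most
$$\beta^{L-i+1}\cdot2\beta^2\left(\frac{n\beta^{i+1}}{k}+2\right)\le6\beta^{L+4}\,\frac nk .$$
The expected contribution of Step 4 is $O(\beta^L(n/k)\log n)$. As $\beta^L\le\beta\sqrt k$, we obtain
\begin{equation}\label{EqSize}
\E|F|=O\!\left(\beta^5\,nk^{-1/2}\log n\right).
\end{equation}

Now fix a difference $z$ of even weight $w$ with $k\le w<2k$. We show that $F$ contains an antipodal $z$-route with probability at least $2^{-O(L)}$. Write $\ell_i=|S\cap R_i|$ and $Z_i(c)=\sum_{j\in R_i}c_jz_j$. We reveal the random choices in order, and each probability below is conditional on the outcomes revealed before it.

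\emph{The partition.} The event $|S\cap P|=|S\cap Q|=1$ has probability
$$\frac{w(w-1)}{16k^2}\left(1-\frac1{2k}\right)^{w-2}\ge\frac1{32e}.$$
Given this event, $\ell_i$ is binomial with parameters $w-2$ and $\beta^{2i}/(4k-2)$ for $1\le i<L$. Such an index $i$ exists only if $k\ge\beta^2$, and then the mean of $\ell_i$ lies between $\beta^{2i}/8$ and $\beta^{2i}/2$. By Chebyshev's inequality, with probability at least $1-\sum_{i\ge1}32\beta^{-2i}\ge1/2$ we have
$$\beta^{2i}/16\le\ell_i\le\beta^{2i}\qquad(1\le i<L).$$
Moreover, $\ell_L<2k<2\beta^{2L}$ always holds.

\emph{The word $f$.} By Lemma~\ref{LemSigns}(ii), with probability at least $\eta^{L-1}/8$ we have
$$Z_0(f)=2,\qquad Z_i(f)\ge5\beta^i\quad(1\le i<L),\qquad Z_L(f)\ge0 .$$

\emph{The lists.} Put $\theta_L=0$. For $i=L,L-1,\dots,1$, we look for an entry $a_i$ such that $\theta_{i-1}=\theta_i+Z_i(a_i)$ satisfies $|\theta_{i-1}|\le\beta^{i-1}$. Apply Lemma~\ref{LemSigns} with $s=\beta^i$ and $h=\beta^{i-1}$, using (i) for $i=L$ and (ii) for $i<L$. Each entry is suitable with probability at least $\eta/\beta$, so the list contains a suitable entry with probability at least $1-e^{-\eta}\ge\eta/2$. Thus we find $a_L,\dots,a_1$ with probability at least $(\eta/2)^L$. The number $\theta_0$ is a sum of $w-2$ signs and $|\theta_0|\le1$, so $\theta_0=0$.

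For the words determined by these entries, we have
$$\pm Z(v_i^\pm)=Z_0(f)+\dots+Z_i(f)\pm\theta_i .$$
This equals $2$ for $i=0$, is at least $4\beta^i$ for $1\le i<L$, and is at least $4\beta^{L-1}-2$ for $i=L$. Consequently, both $\pm Z(v_i^\pm)$ and $\pm Z(v_{i-1}^\pm)$ are at least $4\beta^{i-1}-2$ for every $1\le i\le L$.

\emph{The paths.} Apply Lemma~\ref{LemBallot} to $\pm z$ with $h=\beta^{i-1}$ and $\ell=2\beta^{2i}$. Each of the $\beta^2$ paths from $v_i^\pm$ to $v_{i-1}^\pm$ satisfies $|Z|\ge2\beta^{i-1}$ throughout with probability at least $1/(3\beta^2)$. So one of them does with probability at least $1-e^{-1/3}>1/4$, and the words selected from it form a $z$-route. With probability at least $16^{-L}$, this happens for all $i$ and both signs. By Lemma~\ref{LemJump}, the set $F$ also contains a $z$-route from $v_0^+$ to $v_0^-$. Routes can be reversed and concatenated, so we obtain an antipodal $z$-route through
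$$f=v_L^+,\ v_{L-1}^+,\ \dots,\ v_0^+,\ v_0^-,\ \dots,\ v_{L-1}^-,\ v_L^-=-f .$$
Altogether, the probability of success is at least $p=\delta^L$ for an absolute constant $\delta>0$.

There are at most $(2n+1)^{2k}$ differences of weight less than $2k$. Take the union of
$$\left\lceil p^{-1}\bigl(2k\ln(2n+1)+1\bigr)\right\rceil$$
independent copies of $F$. The probability that it lacks an antipodal route for some admissible $z$ is at most $1/e$. By \eqref{EqSize}, its expected size is at most $n\sqrt k\,2^{O(\sqrt{\log n})}$, and its size exceeds twice the expectation with probability at most $1/2$. Hence some outcome avoids both events, and Lemma~\ref{LemRoute} completes the proof.
\end{proof}

\section{Separating distant words in $K_2^n$}\label{SecFar}

For larger distances, we use words that are constant on the blocks of a partition of the coordinates. Such words see only the block sums of $u$ and $z$, so that far fewer than $4^n$ cases have to be considered. Hashing coordinates into blocks in order to isolate most elements of a small set is a standard tool in sparse recovery (see \cite{GI}). Here we must also prevent $U$ from skipping the values near zero. For this purpose, many blocks will be singletons, on which $u$ is forced to be $\pm1$.

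We need two facts about random signs. First, since $\E X_m^4\le3m^2$, the Paley--Zygmund inequality gives
\begin{equation}\label{EqPZ}
\Pr\left(|X_m|\ge\sqrt{m/2}\right)\ge1/12\qquad(m\ge1).
\end{equation}
Second, let $V=\sum_j\omega_jv_j$, where the $\omega_j$ are independent uniformly random signs and $|v_j|\le h$, and put $\sigma^2=\sum_jv_j^2$. If $\sigma>0$, then by the Berry--Esseen theorem \cite[Section XVI.5]{Feller}, the distribution function of $V/\sigma$ differs from the standard normal one by at most $6h/\sigma$.

\begin{lemma}\label{LemInterval}
For every $A\ge0$, there is a constant $B$ with the following property. If $V$, $\sigma\ge0$ and $h>0$ are as above, $\lambda=\max\{\sigma,h\}$ and $|t|\le A\lambda$, then
$$\Pr(|V-t|\le Bh)\ge\frac h{2\lambda}.$$
\end{lemma}
\begin{proof}
Let $\varphi$ be the standard normal density, $B_0=7/\varphi(A+1)$ and $B=(A+2)B_0$. If $\sigma\ge B_0h$, then $\lambda=\sigma$ and the interval $[t-B_0h,t+B_0h]$ lies within $(A+1)\sigma$ of the origin. Hence it contains $V$ with probability at least $(2B_0\varphi(A+1)-12)h/\sigma=2h/\sigma$. If $\sigma<B_0h$, then $\lambda\le B_0h$. By Chebyshev's inequality, $|V|\le2\lambda$ with probability at least $3/4$, and then $|V-t|\le Bh$.
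\end{proof}

\begin{theorem}\label{ThmFar}
For every integer $k$ with $n^{1/3}\le k\le n^{2/3}$, there is a set of $O(n^{5/4}k^{-1/4}\log n)$ words which splits every pair at a distance $w$ with $k\le w<2k$.
\end{theorem}
\begin{proof}
Let $b=\lfloor\sqrt{n/k}\rfloor$ and $K=\lfloor n/b\rfloor$. Then $n^{1/6}/2\le b\le n^{1/3}$ and
\begin{equation}\label{EqK}
\max\{b^2,bk\}\le K\le2\sqrt{nk}.
\end{equation}
We consider partitions of the coordinates into $3K$ singletons and at most $K$ further blocks of size at most $b$. Such a partition \emph{isolates} $S$ if at least $|S|/2$ of its blocks contain exactly one element of $S$.

Let us first show that there are $30$ partitions such that every set $S$ with $k\le|S|<2k$ is isolated by one of them. Apply a uniformly random permutation to a fixed partition, and reveal the positions of the $w$ elements of $S$ one by one. Whatever has happened before, an element falls into an already occupied block with probability at most $wb/(n-w)\le n^{-1/7}$. If this occurs fewer than $w/4$ times, then $S$ is isolated. So the probability of failure is at most $2^wn^{-w/28}$. For $30$ independent partitions, the expected number of sets for which all of them fail is at most $\sum_{w\ge1}(2^{30}n^{-1/14})^w<1$, as required.

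Now fix a pair at distance $w$ and a partition that isolates its set $S$. Let $c$ be the word that equals $\omega_j$ on the $j$th block, where the $\omega_j$ are independent uniformly random signs. Then $U=U(c)=\sum_j\omega_j\bar u_j$ and $Z=Z(c)=\sum_j\omega_j\bar z_j$, where the block sums $\bar u_j$ and $\bar z_j$ are integers in $[-b,b]$. We claim that
\begin{equation}\label{EqSplitProb}
\Pr(c\text{ splits the pair})=\Omega\!\left(\frac{\sqrt k}{b\sqrt K}\right).
\end{equation}
To prove this, divide the blocks into four classes.
\begin{itemize}
\item The class $J_4$ consists of $b^2$ singletons outside $S$.
\item The class $J_3$ consists of all other blocks disjoint from $S$. It contains at least $3K-2k-b^2\ge K$ singletons. Hence $\sigma^2=\sum_{j\in J_3}\bar u_j^2$ satisfies $b^2\le K\le\sigma^2\le4Kb^2$.
\item The class $J_2$ consists of $m=\lfloor\min\{k/2,\sigma^2/b^2\}\rfloor\ge1$ blocks, each containing exactly one element of $S$.
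\item The class $J_1$ consists of all other blocks that meet $S$.
\end{itemize}
Let $U_i$ be the contribution of $J_i$ to $U$. Put $\kappa=\min\{1,\sigma/(b\sqrt k)\}$ and $g=\lceil\sqrt{m/2}\rceil$. Since $\kappa^2k/4\le m\le k/2$, we have $\kappa\sqrt k/3\le g\le\sqrt k\le\sigma$. We reveal the signs class by class.

The variance of $U_1$ is at most $2kb^2$. By Lemma~\ref{LemInterval} with $t=0$ and with the present $\sigma$ in the role of $h$, we have $|U_1|\le B_1\sigma$ with probability at least $\kappa/3$. Here $B_1$ is an absolute constant.

The contribution of $J_2$ to $Z$ is distributed as $X_m$. By \eqref{EqPZ} and symmetry, it is at least $g$ with probability at least $1/24$, and at most $-g$ with the same probability. The classes $J_3$ and $J_4$ do not contribute to $Z$. So, whatever the contribution of $J_1$ is, we have $|Z|\ge g$ with probability at least $1/24$. The variance of $U_2$ is at most $mb^2\le\sigma^2$, so $\Pr(|U_2|>7\sigma)\le1/49$. Thus, with probability at least $1/48$, both $|Z|\ge g$ and $|U_2|\le7\sigma$ hold.

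Fix signs on $J_1\cup J_2$ with these properties. Let $t$ be one of the at least $g$ integers in $[-g,g]$ with the parity of $n-w$, and put $t'=t-U_1-U_2$. Then $|t'|\le(B_1+8)\sigma$. By Lemma~\ref{LemInterval} with $h=b$, we have $|U_3-t'|\le B_2b$ with probability at least $b/(2\sigma)$, where $B_2$ is an absolute constant. The variable $U_4$ is distributed as $X_{b^2}$, and it has the parity of $t'-U_3$ because $U\equiv t\pmod2$. By \eqref{EqLocal}, it then equals $t'-U_3$ with probability $\Omega(1/b)$. Hence $U=t$ with conditional probability $\Omega(1/\sigma)$, and in this case $c$ splits the pair.

Summing over $t$, we see that $c$ splits the pair with probability $\Omega(\kappa g/\sigma)=\Omega(\kappa^2\sqrt k/\sigma)$. If $\kappa=1$, then \eqref{EqSplitProb} follows from $\sigma\le2b\sqrt K$. Otherwise, it follows from
$$\frac{\kappa^2\sqrt k}{\sigma}=\frac{\sigma}{b^2\sqrt k}\ge\frac{\sqrt K}{b^2\sqrt k}\overset{\eqref{EqK}}{\ge}\frac{\sqrt k}{b\sqrt K}.$$

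Finally, whether $c$ splits a pair depends only on the block sums $\bar u_j$ and $\bar z_j$, for which there are at most $(2b+1)^{8K}$ possibilities. By \eqref{EqSplitProb} and a union bound over these possibilities,
$$O\!\left(K\log n\cdot b\sqrt{K/k}\right)=O\!\left(n\sqrt{K/k}\,\log n\right)=O\!\left(n^{5/4}k^{-1/4}\log n\right)$$
independent copies of $c$ split, with positive probability, all the pairs under consideration whose set $S$ is isolated by the partition. The union of such sets over the $30$ partitions has the required property.
\end{proof}

The bounds of Theorems~\ref{ThmNear} and~\ref{ThmFar} meet at $k=n^{1/3}$, which leads to the following result.

\begin{theorem}\label{ThmMain}
We have
$$M_{\lfloor n/2\rfloor}(n)\le n^{7/6}\,2^{O(\sqrt{\log n})}.$$
\end{theorem}
\begin{proof}
By Lemma~\ref{LemSplit}, it suffices to split all pairs with this many words. The $n+1$ words of Example~\ref{ExOdd} split the pairs at odd distance.

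Next, let $k$ run through the powers of two with $2\le k\le n^{2/3}$. We use Theorem~\ref{ThmNear} when $k<n^{1/3}$ and Theorem~\ref{ThmFar} otherwise. This gives $O(\log n)$ sets, each of size at most $n^{7/6}2^{O(\sqrt{\log n})}$, which together split all pairs at even distance less than $n^{2/3}$.

Finally, consider a pair at distance $w\ge n^{2/3}$ and a uniformly random word $c$. Then $Z(c)$ and $U(c)$ are independent and distributed as $X_w$ and $X_{n-w}$. Let $h=\lfloor n^{1/3}/2\rfloor$. By \eqref{EqPZ} and Lemma~\ref{LemSigns}(i) with $s=\lceil\sqrt n\rceil$, we have $|U(c)|\le h\le|Z(c)|$ with probability $\Omega(n^{-1/6})$. There are fewer than $4^n$ pairs, so $O(n^{7/6})$ random words split all the remaining ones with positive probability.
\end{proof}

We do not know whether the exponent $7/6$ is optimal, and we are not aware of any superlinear lower bound. The case $q=4$ of Theorem~\ref{ThmQary} and the inequality $M_{r+t}(n+m)\le M_r(n)M_t(m)$ for general radii also remain open.

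\end{document}
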